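\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bD}{\mathbb{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Gloc}{\mathcal{G}^{\mathrm{loc}}}
\newcommand{\sd}{\mathsf{d}}
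\newcommand{\su}{\mathsf{u}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Map}{Map}

\begin{document}

\title{Spaces of Generating Families on Lagrangian Cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given an exact Lagrangian cobordism between Legendrians in a 1-jet bundle and a tame generating family at its negative end, we describe the space of all stable extensions of the family. When the cobordism is embedded, this space is weakly equivalent to the space of formal extensions, and its homotopy groups are relative $KO$-groups. When the cobordism is only immersed, the two spaces are joined by a tower with one stage for each double point. A double point of degree $d$ carries exactly one obstruction, which lies in the stable stem $\pi^s_{d-1}$.
\end{abstract}

\maketitle

\section{Introduction}

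A generating family presents a Lagrangian or Legendrian submanifold as the fiberwise critical locus of a function. If the function is controlled at infinity, finite dimensional Morse theory then gives information about the submanifold \cite{Chaperon,Chekanov,EG}. For Lagrangian cobordisms, this leads to homological obstructions \cite{ST} and to their stable homotopy refinements \cite{TT}. These invariants depend on the family, so one wants to know both whether a cobordism has a generating family and how many it has.

Near the critical locus the answer is due to Giroux \cite{Giroux} and Latour \cite{Latour}: germs of generating families correspond to null homotopies of the stable Lagrangian Gauss map. Using the doubling construction of Abouzaid--Courte--Guillermou--Kragh \cite{ACGK}, Li \cite{Li} proved a global existence theorem. A family linear at infinity at the negative end of an embedded exact cobordism extends, after stabilization, exactly when its null homotopy does. Li proposed a parametric version, and a version with other behaviour at infinity, without proving them.

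In this paper we determine the homotopy type of the space of extensions for any tame behaviour at infinity, and we then remove the assumption that the cobordism is embedded. Let $L$ be an exact Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$, both closed Legendrians in $J^1M$, and let $f$ generate $\Lambda_-$. We write $\cG(L,f)$ for the space of stable extensions of $f$ to $L$, and $\cN(L,f)$ for the space of null homotopies of the Gauss map $L\to U/O$ that extend the one given by $f$. Precise definitions follow below.

\begin{theorem}\label{thm:embedded}
If $L$ is embedded and $f$ is tame, then the natural map
$$\Gamma:\cG(L,f)\longrightarrow\cN(L,f)$$
is a weak homotopy equivalence.
\end{theorem}

This is the case $N=0$ of our main theorem. Let $\pi^s_n$ be the $n$-th stable homotopy group of spheres, which is zero for $n<0$.

\begin{theorem}\label{thm:main}
Let $L$ be an immersed exact Lagrangian cobordism whose double points are transverse and have nonzero action. Let $c_1,\dots,c_N$ be the corresponding Reeb chords, ordered by length, and let $f$ be tame. Then $\Gamma$ is weakly equivalent to the composition of a tower
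$$\cG(L,f)\simeq\cT_N\longrightarrow\cdots\longrightarrow\cT_1\longrightarrow\cT_0\simeq\cN(L,f)$$
with the following property. Each component of $\cT_{j-1}$ determines, up to sign, a class
$$o(c_j)\in\pi^s_{|c_j|-1}.$$
The homotopy fiber of $\cT_j\to\cT_{j-1}$ over that component is nonempty if and only if $o(c_j)=0$. In that case its $\pi_n$ is isomorphic to $\pi^s_{n+|c_j|}$ for every $n\geq0$.
\end{theorem}

The class $o(c_j)$ is the framed bordism class of a closed manifold of gradient lines. Appendix \ref{sec:fibers} extends both theorems to families whose fiber is an arbitrary manifold.

Our first corollary classifies the extensions over an embedded cobordism.

\begin{corollary}\label{cor:KO}
Let $L$ be embedded and $f$ tame. Then $f$ extends stably to $L$ if and only if its null homotopy extends, and in that case
$$\pi_n\cG(L,f)\cong KO^{-n}(L,\Lambda_-)\qquad\text{for all }n\geq0.$$
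In particular, the space of extensions over a Lagrangian concordance is weakly contractible.
\end{corollary}

The second corollary needs only the degrees of the double points.

\begin{corollary}\label{cor:degrees}
In the situation of Theorem \ref{thm:main}, fix a point of $\cN(L,f)$ and grade the chords accordingly.
\begin{enumerate}
\item If $\pi^s_{|c|-1}=0$ for every chord $c$, for instance if all $|c|\leq0$, then the homotopy fiber of $\Gamma$ over this point is nonempty. Hence $f$ extends stably to $L$.
\item If all $|c|\leq-d\leq0$, then the homotopy fiber is $(d-1)$-connected.
\item If no chord has degree $0$, then the homotopy fiber has finitely many components.
\end{enumerate}
\end{corollary}

Example \ref{ex:sharp} shows that no other degree can be allowed in (1), and that the estimate in (2) is sharp.

\begin{remark}
For $f$ linear at infinity, the first assertion of Corollary \ref{cor:KO} is the theorem of \cite{Li}; see Remark \ref{rem:prolong}. Applying it to $L\times P$ over $M\times P$ gives the same statement for generating families parametrized by a closed manifold $P$. Taking for $P$ the double of a disk gives the parametric statement expected in \cite{Li}.
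\end{remark}

\begin{remark}
The closest work after \cite{Li} is that of Courte--Shende \cite{CS} on closed Legendrians. They express the space of all tame generating families as a homotopy pullback of the space of germs and a space of sheaves of spectra. They also compare sheaves over the sphere spectrum and over $\bZ$, with a connectivity bound given by the degrees of the Reeb chords. We therefore claim no priority for the principle that chords and their degrees govern such spaces. Our theorems concern cobordisms, with the family prescribed both at the negative end and at infinity, and the answer involves no unknown space of sheaves. We use no result of \cite{CS}.

For sheaves, quantization of embedded cobordisms is due to Li \cite{LiSheaf}, and immersed Lagrangians were treated by Asano--Ike \cite{AI}. Theorem \ref{thm:main} has the shape one would expect from augmentations with values in the sphere spectrum, in line with the low dimensional results of \cite{FR,RS}. We prove no comparison with holomorphic curves.
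\end{remark}

We now define the terms used above. Let $M$ be a manifold without boundary, and let $B=M\times\bR_{>0}$, with points $b=(x,s)$. The contactization of the symplectization of $J^1M$ is $J^1B$. As in \cite{Li}, we identify a cobordism with its Legendrian lift.

\begin{definition}
A cobordism from $\Lambda_-$ to $\Lambda_+$ is an embedded Legendrian $L\subset J^1B$ which is compact over some $B_0=M\times[s_-,s_+]$ and agrees with
$$\{(x,s;s\xi,z;sz+C_\pm)\mid(x,\xi,z)\in\Lambda_\pm\}$$
over neighbourhoods of $\{s\geq s_+\}$ and $\{s\leq s_-\}$ respectively. We normalize $C_-=0$. The Reeb chords of $L$ are the double points of the Lagrangian, so the Lagrangian is embedded when there are no chords.
\end{definition}

A function $f(x,u)$ on $M\times\bR^k$ \emph{generates} $\Lambda\subset J^1M$ if $\partial_uf$ is transverse to zero and $(x,u)\mapsto(x,\partial_xf,f)$ is a diffeomorphism from $\{\partial_uf=0\}$ onto $\Lambda$. Critical points are always meant fiberwise.

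\begin{definition}\label{def:tame}
The family $f$ is \emph{tame} if there is a complete metric on $\bR^k$ such that, over each compact subset of $M$, an inequality
$$1+|\partial_xf|\leq C\,|\partial_uf|$$
holds outside a compact set.
\end{definition}

A metric with a cylindrical end shows that $f$ is tame if, at infinity, it is fiberwise homogeneous of positive degree and has no critical points. This covers families linear or quadratic at infinity.

\begin{definition}
Let $Q(v)=v'\cdot v''$ for $v=(v',v'')\in\bR^m\times\bR^m$. A \emph{perturbation} is a smooth function $\eta$ of $(b,u)$, $v$ and possibly further variables, which is $C^1$-bounded and vanishes unless $(b,u)$ lies in some compact subset of $\{s>s_-\}$. The space $\cG(L,f)$ consists of the functions
$$F=s\big(f(x,u)+Q(v)+\eta(b,u,v)\big)$$
which are defined and generate $L$ over an unspecified neighbourhood of $B_0$, where $\eta$ is a perturbation. We take the colimit over $m$, keeping $\eta$ independent of the added variables.
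\end{definition}

Requiring $\eta$ to have compact support does not change the homotopy type at any stage $m$, and every such $F$ can be prolonged over the positive end. See Lemma \ref{lem:aux} and Remark \ref{rem:prolong}.

Next we define $\Gamma$. A metric on $B$ identifies the contact planes with $TB\otimes\mathbb C$. Put $K=k+2m$. The Hessian of $F$ at the critical point corresponding to $p\in L$ is a quadratic form $q$ on $T_bB\oplus\bR^K$ which generates $T_pL$. The graphs of the differentials of
\begin{equation}\label{eq:path}
\tau\,q(\dot b,\dot u)\quad(0\leq\tau\leq1),\qquad\qquad q(\dot b,\tau\dot u)\quad(1\leq\tau\leq\infty)
\end{equation}
form a path of Lagrangian subspaces from $T_bB\oplus\bR^K$ to $T_pL\oplus i\bR^K$.

\begin{definition}
A \emph{null homotopy of the stable Gauss map} is a homotopy of Lagrangian subbundles from $TB\oplus\bR^K$ to $TL\oplus i\bR^K$. It is stabilized by adding the path \eqref{eq:path} of $Q$. The space $\cN(L,f)$ consists of those which agree near the negative end with the one given by $f+Q$. The map $\Gamma$ is defined by \eqref{eq:path}.
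\end{definition}

A null homotopy determines a Maslov potential $\mu$, which for $\Gamma(F)$ is the fiberwise Morse index of $F$ up to a constant. Suppose that the upper and lower ends $c^\pm$ of a chord lie on sheets $j^1z_\pm$, as they do after a small perturbation. Its \emph{degree} is
$$|c|=\mu(c^+)-\mu(c^-)+\nu-1,$$
where $\nu$ is the Morse index of $z_+-z_-$ at the chord. This is the usual grading of Legendrian contact homology.

The proof begins, like those of \cite{Gui,ACGK,Li}, with two nearby copies of $L$ and moves them apart. We keep the whole movie, as one generating family with an extra base variable $h$ that measures the distance between the copies. The tower in Theorem \ref{thm:main} records how far the movie can be continued. To return to a single copy, \cite{Li} restricts to a sublevel set, and this is where linearity at infinity matters. We instead make $h$ a fiber variable. This partial Legendre transform is an explicit homotopy inverse of doubling, and it is insensitive to the behaviour of $f$ at infinity.

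\section{Proof of the Theorems}

Spaces are simplicial sets of smooth families. Bounds and supports are locally uniform in the parameter, and $C^1$-bounds include derivatives in the parameter. ``Equivalence'' means weak homotopy equivalence. A map is an equivalence if every family over $\bD^n$ with a lift near $\partial\bD^n$ can be lifted, after a homotopy of these data \cite[\S2.4]{MW}. In particular, forgetting a choice is an equivalence when the choices form convex sets and exist locally in the parameter.

From now on we divide all functions by $s$. Thus $\cG=\cG(L,f)$ consists of the functions $f+Q+\eta$ which generate the image $L'$ of $L$ under the contactomorphism $j^1g\mapsto j^1(g/s)$. This contactomorphism preserves the cotangent fibers, so it does not affect $\cN=\cN(L,f)$.

\subsection{Germs of generating families}

Let $\Gloc$ be the stable space of germs, along their critical loci, of functions which generate $L'$ and agree with $f+Q$ near the negative end. We need a relative form of the theorem of Giroux and Latour, and we derive it from their linear algebra. For closed Legendrians the statement appears in \cite[\S2.3]{CS}.

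\begin{proposition}\label{prop:germ}
The map $\Gloc\to\cN$ given by \eqref{eq:path} is an equivalence.
\end{proposition}

\begin{proof}
All objects below are fixed near the negative end. Let $\pi:L'\to B$ be the projection. A quadratic form $q_p$ that generates $T_pL'$ has its critical subspace parametrized by an injective linear map $(d\pi,j_p):T_pL'\to T_bB\oplus\bR^K$. The 2-jet of a germ along its critical locus is a pair $(e,q)$, where $(\pi,e):L'\to B\times\bR^K$ is an embedding and $q$ is a field of such forms with $j=de$. The germs with given $(e,q)$ form a nonempty convex set. Hence $\Gloc$ is equivalent to the fiber product of
$$\{e\}\longrightarrow\{j\}\longleftarrow\{q\}.$$
The right map is a fibration, since any deformation of $j$ is induced by linear automorphisms of $TB\oplus\bR^K$ covering the identity of $TB$. By general position, $\{e\}$ and $\{j\}$ become weakly contractible as $m\to\infty$. So $\Gloc\simeq\{q\}$.

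Let $n=\dim B$, and consider the stable space of quadratic generating families over $\bR^n$. Its map to $U(n)/O(n)$ has the homotopy lifting property, and its fiber over $\bR^n$ retracts onto the stable space $\bZ\times BO$ of nondegenerate forms \cite{Giroux}, \cite[\S2.2]{ACGK}. Formula \eqref{eq:path} maps this fibration $O(n)$-equivariantly to the pullback of the path fibration of $U/O$. On the fiber over $\bR^n$ it is Bott's equivalence $\bZ\times BO\simeq\Omega(U/O)$. It is therefore a fiberwise equivalence, and it induces an equivalence of the section spaces $\{q\}\to\cN$.
\end{proof}

\subsection{Generating families on the doubling}

Put $D_h(w)=w^3/3-hw$, where $h$ is a new base variable and $w$ is a new fiber variable. If $F$ generates $L'$, then $F+D_h(w)$ generates
\begin{equation}\label{eq:double}
\widehat L=\{(b,\omega^2;\beta,-\omega;z-\tfrac23\omega^3)\mid(b,\beta,z)\in L',\ \omega\in\bR\}\subset J^1(B\times\bR).
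\end{equation}
This Legendrian is defined whether or not $F$ exists.

For $h>0$ we also use the coordinate $a=\frac43sh^{3/2}$, called the \emph{gap}. A positive function $a(b)$ defines a hypersurface of $B\times\bR$. After multiplication by $s$, the slice of $\widehat L$ over this hypersurface is
$$(L-\tfrac12j^1a)\cup(L+\tfrac12j^1a).$$
We call the function $a$ \emph{regular} if these two copies are disjoint.

\begin{lemma}\label{lem:regular}
A constant is regular if and only if it is not the length of a chord. Where $L$ is conical, every positive nonincreasing function of $s$ is regular.
\end{lemma}

\begin{proof}
The first claim is clear. On a conical end, an intersection gives two points of $\Lambda_\pm$ whose heights satisfy $z_1-z_2=a'(s)$ and $s(z_1-z_2)=a(s)$. This is impossible when $a'\leq0<a$.
\end{proof}

\begin{definition}
Let $a$ be a positive function on $B$ which is constant outside a compact subset of the interior of $B_0$. The space $\cP_a$ consists of the functions $G=f+Q+D_h(w)+\eta$, with $\eta$ a perturbation, that are defined and generate $\widehat L$ over a neighbourhood of
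$$Y_a=\{(b,h)\mid b\in B_0,\ -1\leq h\leq(3a(b)/4s)^{2/3}\}.$$
Again we take the colimit over $m$. Let $\cP_0$ be the colimit of the restriction maps as the constant $a$ tends to $0$.
\end{definition}

\subsection{Behaviour at infinity}

An \emph{auxiliary function} is a function $A(y)$ of further Euclidean fiber variables such that $|\partial_yA|\to\infty$ as $|y|\to\infty$. It may depend on $h$ and on a parameter $\lambda\in[0,1]$, and the limit is then locally uniform. For $\cS=\cG$, $\Gloc$ or $\cP_a$, let $\cS[A]$ be the space defined in the same way with unperturbed function $f+Q+A$. Thus $\cG=\cG[0]$ and $\cP_a=\cP_a[D_h]$. Our main example is
$$\Delta(t,y)=D_t(y)=y^3/3-ty,$$
where \emph{both} $t$ and $y$ are fiber variables.

\begin{lemma}\label{lem:aux}
\leavevmode
\begin{enumerate}
\item Requiring perturbations to have compact support in $y$, or for fixed $m$ in $(y,v)$, does not change the weak homotopy type.
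\item Let $A_\lambda=A_0\circ\psi_\lambda$ be auxiliary functions, where $\psi_\lambda$ is a smooth family of diffeomorphisms. Then each $\cS[A_\lambda]$ includes as an equivalence into the space of pairs $(\lambda,F)$ with $F\in\cS[A_\lambda]$.
\item Adding $y_1y_2$, or adding $\Delta$, in two new fiber variables is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\chi$ be a compactly supported function equal to $1$ on the unit ball. Deform $\eta$ linearly to $\chi(y/R)\eta$. For a compact family and $R$ large, $|\partial_yA|$ exceeds the $C^1$-norms of all these perturbations on $|y|\geq R$, so no critical point is affected. The same argument applies to $(y,v)$.

(2) By (1) we may assume compact support in $y$. Composition with $\psi_\lambda$ then identifies the space of pairs with a product.

(3) Regard $(y_1,y_2)$ as the first pair of variables of $Q$. Linear isometric embeddings of $\bR^\infty$ act on $\cS[A]$ through $v'$ and $v''$, and adding $y_1y_2$ is the action of the shift. The shift is homotopic to the identity through isometric embeddings, so it acts by an equivalence. For $\Delta$, apply (2) to the functions $\lambda y^3/3-ty=y(\lambda y^2/3-t)$.
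\end{proof}

\begin{lemma}\label{lem:level}
Consider a compact family $G=f+Q+D_{h'}(w)+\eta$. Let $h$ and $h'$ be bounded smooth functions of the base point and the parameter which agree near $s=s_-$. Then $G$ can be changed into a family of the form $f+Q+D_h(w)+\eta'$ with the same critical points. The change occurs only where $h\neq h'$, and only outside a prescribed compact set in $(x,u,w)$.
\end{lemma}

\begin{proof}
Take $G+\big(1-\chi_1(x,u)\chi(w/R)\big)(h'-h)w$, where $\chi_1$ has compact support and equals $1$ on a large compact set. The $w$-derivative is $w^2+O(1)$ uniformly in $R$, so for large $R$ there is no critical point with $|w|\geq R$. Where $\chi_1\neq1$ we have $\eta=0$ and $\partial_uf\neq0$. By completeness, $\partial_u\chi_1$ can be chosen arbitrarily small and supported where $|\partial_uf|$ has a fixed positive lower bound. Then there is no critical point with $\chi_1\neq1$ either.
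\end{proof}

\begin{remark}\label{rem:prolong}
Let $F=s(f+Q+\eta)$ with $\eta$ compactly supported. For $s$ near $s_+$, the functions $f_s=(F(\cdot,s)-C_+)/s$ generate $\Lambda_+$. Reparametrize this path so that it becomes constant just after $s_+$. Then $sf_s+C_+$ prolongs $F$ to a generating family of all of $L$. At infinity it differs from $s(f+Q)$ by a function of $s$, which a slow cut-off as in Lemma \ref{lem:level} removes. If $f$ is linear at infinity, then so is $f+Q$ after a fiberwise diffeomorphism \cite[Lemma 3.8]{ST}. So we obtain extensions in the sense of \cite{Li}.
\end{remark}

\subsection{Homotopy lifting of generating families}

The next result is the theorem of Chaperon \cite{Chaperon} and Chekanov \cite{Chekanov}. We repeat the argument because we need parameters and control of supports.

\begin{proposition}\label{prop:lift}
Let $G^r:Y\times\bR^K\to\bR$ generate $\Lambda^r_0\subset J^1Y$, for $r$ in a compact manifold with corners. Suppose that, for some complete metric on $\bR^K$, the fiber derivative of $G^r$ is bounded away from zero outside a compact set, locally uniformly in $Y$ and $r$. Let $\Lambda^r_\sigma$, $\sigma\in[0,1]$, be Legendrian isotopies that are constant outside a compact set. Then, for some $m$, the Legendrians $\Lambda^r_1$ are generated by a smooth family $G^r+Q+\zeta^r$. Here $\zeta^r$ is a finite sum of compactly supported functions on the spaces $Y\times\bR^{K+2l}$, $l\leq m$, and $\zeta^r=0$ whenever the isotopy $\Lambda^r_\sigma$ is constant.
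\end{proposition}

\begin{proof}
Extend the isotopies by compactly supported contact Hamiltonians which vanish when the isotopy is constant. Subdivide time and split the Hamiltonians by a partition of unity on $Y$. Since the resulting functions again satisfy the hypothesis, it suffices to treat one step. So let $Y=\bR^n$ and $\Lambda_1=\theta(\Lambda_0)$, where the contactomorphism $\theta$ has compact support and is close to the identity. The closeness we need will not depend on $G$. We omit $r$.

For an affine function $l(x)=\xi\cdot x+c$, the Legendrian $\theta(j^1l)$ is the 1-jet of a function $\Phi(\cdot,\xi,c)$. Write $\Phi=z+S(x,\xi,z)$ with $z=l(x)$. Then $S$ has compact support and vanishes if $\theta$ is the identity. We may assume $|S|,|dS|<1/2$.

In the coordinates $(x',\xi,c)$ of the point $j^1_{x'}l$, the contact form is $x'd\xi+dc$, and its pullback by $\theta$ is $\Phi_\xi d\xi+\Phi_cdc$. So $\theta(j^1_{x'}l)=j^1_x\Phi$ exactly when $\Phi_\xi=x'\Phi_c$. It follows that
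$$\Phi\big(x,\xi,G(x',y)-\xi\cdot x'\big),$$
with fiber variables $(x',\xi,y)$, generates $\Lambda_1$. Indeed, the equations for $y$ and $x'$ say, transversely, that $j^1_{x'}l\in\Lambda_0$, and the equation for $\xi$ then determines $x$.

Put $q=x'-x$ and $Z=G(x+q,y)-\xi\cdot q$. The function above is $Z+S(x,\xi,Z)$. Replace it by
$$Z+\chi(q)\chi_1(y)S(x,\xi,Z),$$
where $\chi,\chi_1$ are compactly supported with values in $[0,1]$, and $\chi=1$ on the unit ball. The equation for $\xi$ forces $|q|<1$. There the $y$-derivative is $(1+\chi_1S_z)\partial_yG+S\,d\chi_1$. Take $\chi_1=1$ on a large compact set, with $|d\chi_1|$ small. Then all critical points over the support of $S$ lie where both cut-offs equal $1$, so the new function still generates $\Lambda_1$.

Finally substitute $\xi=\int_0^1\partial_xG(x+\tau q,y)\,d\tau-q'$. Then $Z=G(x,y)+q\cdot q'$, and the remaining term has compact support.
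\end{proof}

\begin{proposition}\label{prop:slices}
Let $a_0\leq a_1$, and suppose that all convex combinations of $a_0$ and $a_1$ are regular. Then the restriction $\cP_{a_1}\to\cP_{a_0}$ is an equivalence.
\end{proposition}

\begin{proof}
Let $G^r\in\cP_{a_0}$ for $r\in\bD^n$, with extensions to $\cP_{a_1}$ given for $r$ near $\partial\bD^n$. For small $\delta>0$, the functions
$$\bar a_t=(1-t)a_0+t(a_1+\delta),\qquad t\in[0,1],$$
are regular, and $(b,t)$ are coordinates on the region that they sweep out. We may assume that $L$ is conical and the $a_i$ are constant over the collars $(s_-,s_-+\delta)$ and $(s_+,s_++\delta)$. We may also assume that the given perturbations are defined for $s<s_++\delta$ and vanish for $s\leq s_-+\delta$. The family is thus known in three regions: for $t$ near $0$, for $r$ near $\partial\bD^n$, and for $s\leq s_-+\delta$, where we extend the perturbation by zero.

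Choose a smooth function $\rho(r,t)\in[0,t]$ such that $(r,\rho)$ lies in one of the first two regions, and such that $\rho=t$ for $t$ very near $0$ or $r$ very near $\partial\bD^n$. Let $\beta_0(s)$ and $\beta_1(s)$ be nonincreasing functions which pass from $1$ to $0$ inside the first and second collar respectively. For $\sigma\in[0,1]$ consider the gap function $b\mapsto\bar a_{\vartheta(s)}(b)$, where
$$\vartheta=\rho+(t-\rho)\big((1-\sigma)\beta_0+\sigma\beta_1\big).$$
It is regular between the collars, where $\vartheta$ is constant, and on the collars by Lemma \ref{lem:regular}. As $\sigma$ varies, the slices of $\widehat L$ therefore form compactly supported Legendrian isotopies over $M\times(s_-,s_++\delta)$. These are parametrized by $(r,t)$ and are constant when $\rho=t$.

The slice $\sigma=0$ lies in the known regions, so it has a generating family. The slice $\sigma=1$ is that of $\bar a_t$ near $B_0$. Proposition \ref{prop:lift} and Lemma \ref{lem:level} give it a generating family of the required form. This family is smooth in $(r,t)$ and is the stabilization of the given one when $\rho=t$. As a function over $(b,t)$ it generates a Legendrian with the same slices as $\widehat L$. The Legendrian condition determines the $dt$-component from the slices, so this Legendrian is $\widehat L$.
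\end{proof}

\subsection{Undoing the doubling}

We have maps
$$\cG\xrightarrow{\ \sd\ }\cP_a\xrightarrow{\ \gamma\ }\Gloc[\Delta].$$
The first is $\sd(F)=F+D_h(w)$. The second renames $(h,w)$ as $(t,y)$, treats $t$ as a fiber variable, and takes the germ along the critical locus. By \eqref{eq:double} the additional critical point equation is $\omega=0$, so this germ generates $L'$. The composition $\gamma\sd$ takes the germ of $F$ and adds $\Delta$.

\begin{theorem}\label{thm:undouble}
Let $a>0$ be a constant.
\begin{enumerate}
\item If $a$ is greater than all chord lengths, then $\sd:\cG\to\cP_a$ is an equivalence.
\item If $a$ is less than all chord lengths, then $\gamma:\cP_a\to\Gloc[\Delta]$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the inverse map.}
Let $\kappa:\bR\to[0,1]$ equal $1$ near $0$ and satisfy $B_0\times\operatorname{supp}\kappa\subset Y_{a'}$. For $G=f+Q+D_h+\eta\in\cP_{a'}$ put
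$$\eta^\kappa(x,s;t,y,u,v)=\eta\big(x,\,s_-+\kappa(t)(s-s_-),\,t;\,y,u,v\big),$$
extended by zero where $\kappa(t)=0$. This is a perturbation, because $\eta$ vanishes near $s_-$. Define
$$\su(G)=f+Q+\Delta(t,y)+\eta^\kappa.$$
For fixed $t$ this is just $G$ at another base point, since $f+Q+D_t$ does not depend on $s$. Its critical points in $(y,u,v)$ therefore correspond to points of $\widehat L$ with $\omega^2=t$. In particular there are none for $t<0$. At such a point
\begin{equation}\label{eq:slope}
|\partial_t\su(G)+\omega|\leq C|\kappa'(t)|,
\end{equation}
where $C$ depends only on $s_+-s_-$ and on the size of the $ds$-component of $L'$.

In case (1), choose $h_1$ greater than the maximum of $h$ on $Y_a$, and put $H=(\sqrt{h_1}+C)^2$. Take $\kappa=1$ near $[0,H]$, with $|\kappa'|\leq1$ for $t\geq0$, and then take $a'\geq a$ large enough. By \eqref{eq:slope}, all critical points of $\su(G)$ have $\omega=0$. So we obtain maps
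\begin{equation}\label{eq:six1}
\cG\xrightarrow{\ \sd\ }\cP_{a'}\xrightarrow{\ \su\ }\cG[\Delta]\xrightarrow{\ \sd\ }\cP_a[\Delta+D_h].
\end{equation}
Since $\sd(F)$ is defined for all $h$, we may deform $\kappa$ linearly to $1$ in $\su\sd(F)$, and \eqref{eq:slope} still applies. So $\su\sd$ is homotopic to adding $\Delta$, which is an equivalence by Lemma \ref{lem:aux}.

In case (2), take $a'=a$ and $\kappa$ with small support. Now $\su(G)$ may have a compact set of unwanted critical points in $\{t>0\}$. Let $\cF$ be the space of pairs $(F,\alpha)$ of the following kind. Both $F-(f+Q+\Delta)$ and $\alpha\geq0$ are perturbations, and the critical points of $F$ at which $\alpha=0$ have a neighbourhood on which $\alpha=0$ and $F$ generates $L'$. The map $\cF\to\Gloc[\Delta]$ is an equivalence, because first $F$ and then $\alpha$ are chosen from nonempty convex sets. Put
$$\sd(F,\alpha)=F+D_h(w)+\alpha\arctan w.$$
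Its $w$-derivative is $w^2-h+\alpha/(1+w^2)$. So its critical points over $h\leq0$ have $w=h=\alpha=0$, and near them it equals $F+D_h$. By compactness it generates $\widehat L$ over a neighbourhood of $\{h\leq0\}$.

We make $\su(G)$ an element of $\cF$ by choosing $\alpha$ supported in $\{t>0\}$. This is a convex choice, which we suppress. We obtain maps
\begin{equation}\label{eq:six2}
\cP_a\xrightarrow{\ \su\ }\cF\xrightarrow{\ \sd\ }\cP_0[\Delta+D_h]\xrightarrow{\ \gamma\ }\Gloc[\Delta+\Delta],
\end{equation}
where the two copies of $\Delta$ have separate variables. Here $\gamma\sd$ takes the germ and adds $\Delta$, so it is an equivalence.

\emph{Step 2: in both cases $\sd\su$ is an equivalence.}
Set $\alpha=0$ in case (1). For $\lambda\in[0,1]$ let
\begin{align*}
A_\lambda&=D_t(y)+D_h(w)+\lambda tw-\lambda^3w^3/3,\\
K_\lambda&=f+Q+A_\lambda+\eta^\kappa+(1-\lambda)\alpha\arctan w,
\end{align*}
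so that $K_0=\sd\su(G)$. The fiber derivatives of $A_\lambda$ are
$$y^2-t,\qquad\lambda w-y,\qquad\lambda t+(1-\lambda^3)w^2-h.$$
If they are bounded, then so are $\lambda y^2+(1-\lambda^3)w^2$ and $\lambda w-y$, and hence $(t,y,w)$, uniformly in $\lambda$. Moreover
$$A_\lambda=D_h(w)+(y-\lambda w)\Big(\frac{y^2+\lambda wy+\lambda^2w^2}{3}-t\Big).$$
So Lemma \ref{lem:aux}(2) applies to $A_\lambda$.

We claim that $K_\lambda$ generates $\widehat L$. First consider the region where $\kappa=1$ and $\alpha=0$ near $t$. The equations for $(y,u,v)$ transversely cut out the points $(p,\omega)\in L'\times\bR$, with $t=\omega^2$. The equation for $t$ is then $\omega=\lambda w$, and the equation for $w$ becomes $w^2=h$. These are also transverse. The critical value is $z(p)+D_h(w)$, the $b$-derivative is that of $p$, and the $h$-derivative is $-w$. So this region generates $\widehat L$.

It remains to exclude other critical points. Every critical point satisfies $t\geq0$ and
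\begin{equation}\label{eq:w}
h=\lambda t+(1-\lambda^3)w^2+(1-\lambda)\frac{\alpha}{1+w^2}.
\end{equation}
In case (1), suppose $t>H$. The equation for $t$ and \eqref{eq:slope} give $|w|\geq|\lambda w|>\sqrt{h_1}$. Then $h>(\lambda+1-\lambda^3)h_1\geq h_1$, so the point does not lie over $Y_a$. In case (2), suppose $h\leq0$. All terms of \eqref{eq:w} then vanish. If $\lambda>0$, this gives $t=0$. If $\lambda=0$, it gives $w=\alpha=0$, so we have a critical point of $\su(G)$ with $\alpha=0$, and again $t=0$. By compactness, for small $h$ all critical points lie in the region already treated. This proves the claim.

At $\lambda=1$, put $q=t-h$ and $q'=w-y$. Then
$$K_1=f+Q+D_h(y)+qq'+\eta^\kappa|_{t=h+q}.$$
In the last term replace $h+q$ by $h+\tau q$, and let $\tau$ decrease to $0$. The equation for $q'$ is $q=0$, and the equation for $q$ determines $q'$, so the generated Legendrian does not change. Finally deform $\kappa$ to $1$. In the relevant range of $h$ this only affects $h<0$, where there are no critical points. We arrive at the restriction of $G$, with $qq'$ added. That map is an equivalence by Proposition \ref{prop:slices} and Lemma \ref{lem:aux}(3). By Lemma \ref{lem:aux}(2), so is $\sd\su$.

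\emph{Step 3: conclusion.}
In each of \eqref{eq:six1} and \eqref{eq:six2}, both compositions of two consecutive arrows are equivalences. Hence all the arrows are equivalences. Part (1) follows because $\cP_{a'}\simeq\cP_a$. Part (2) follows because $\gamma$ is $\su$ followed by $\cF\to\Gloc[\Delta]$.
\end{proof}

\subsection{Crossing a Reeb chord}\label{sec:chord}

Call $L$ \emph{generic} if its chords are nondegenerate and have distinct lengths, and if the following holds for each chord $c$. Its base point $b_c$ is a regular value of $L\to B$, the points of $L$ over $b_c$ have distinct heights, and only $c^+$ and $c^-$ have heights differing by the length of $c$.

\begin{theorem}\label{thm:cross}
Let $L$ be generic, let $c$ be a chord of length $\ell$, and let $\epsilon>0$ be small. Each component of $\cP_{\ell-\epsilon}$ determines a class $\pm o(c)\in\pi^s_{|c|-1}$. The homotopy fiber of $\cP_{\ell+\epsilon}\to\cP_{\ell-\epsilon}$ over that component is nonempty if and only if $o(c)=0$, and it then has $\pi_n\cong\pi^s_{n+|c|}$ for all $n\geq0$.
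\end{theorem}

We first localize the problem. Choose coordinates $(b_+,b_-)$ near $b_c$, with $b_-\in\bR^\nu$, in which $z_+-z_-=\ell+|b_+|^2-|b_-|^2$. Let
$$V=\{|b_+|\leq\varrho,\ |b_-|\leq2\varrho\}$$
for small $\varrho$. Let $\beta$ be a nonincreasing function of $|b|$ which equals $1$ near $0$ and is supported in $|b|<\varrho$. Take $\epsilon$ so small that $\beta=1$ on $|b|^2\leq\epsilon$, and put
$$a_0=\ell-\epsilon,\qquad a_1=a_0+2\epsilon\beta,\qquad Z=\{(b,a)\mid b\in V,\ a_0\leq a\leq a_1(b)\}.$$
The convex combinations of $a_1$ and $\ell+\epsilon$ are $C^1$-close to $\ell$. So they can fail to be regular only near $c$, where they equal the regular constant $\ell+\epsilon$. By Proposition \ref{prop:slices}, it suffices to study $\cP_{a_1}\to\cP_{a_0}$.

Near $Z$, the families $G$ consist of Morse functions. Their critical values are $(z\pm a/2)/s$, where $z$ runs over the sheets of $L$. For small $\varrho$ and $\epsilon$ these stay in the interiors of pairwise disjoint compact intervals, with one exception. The critical points $\pp$ and $\qq$ with values $(z_+-a/2)/s$ and $(z_-+a/2)/s$ share an interval, and
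$$\phi:=s\big(G(\pp)-G(\qq)\big)=\ell-a+|b_+|^2-|b_-|^2.$$
The two copies of $L$ are born together at $h=0$, with the upper copy of index one more than the lower. Hence the indices $i$ of $\pp$ and $j$ of $\qq$ satisfy
\begin{equation}\label{eq:degree}
i-j+\nu=|c|.
\end{equation}

The \emph{standard} metric on a fiber is the product of the metric in Definition \ref{def:tame} with a Euclidean one. We consider fiberwise metrics uniformly equivalent to it, and stabilize them by Euclidean factors. They form a convex set. By tameness, the gradient lines into and out of a critical point fill a relatively compact set in the preimage of its interval. A metric \emph{separates} if no gradient line descends from $\pp$ to $\qq$.

\begin{lemma}\label{lem:separate}
Separation is an open condition, and it always holds where $\phi\leq0$. Over $\{\phi>0\}$, separating metrics can be transported along families of paths in the base and the parameter space, trivially along constant paths.
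\end{lemma}

\begin{proof}
There is no descending line when $\phi\leq0$. Any such line leaves a fixed ball about $\pp$, in which $G$ drops by a definite amount, so there is none for small $\phi$ either. For $\phi>0$, separation says that two compact spheres in a level set are disjoint. This proves the first assertion.

Where $\phi>0$, all critical values are distinct. Given a tangent vector $\partial$ to the base or the parameter space, choose a compactly supported function $\theta$ on $\bR$ with $\theta(G)=\partial G$ at the critical points. Solve $dG(X)=\theta(G)-\partial G$ for a vertical vector field $X$, using Hadamard's lemma near the critical points and a multiple of the gradient elsewhere. The field $X$ is bounded, because outside a compact set tameness gives
$$1+|\partial G|\leq C(1+|\partial_xf|+|w|)\leq C'|\nabla G|.$$
Making the choices linear in $\partial$, we obtain a complete connection. Its parallel transport preserves $G$ up to increasing diffeomorphisms of $\bR$. Transport the metric on a large compact set, and interpolate with any given family of metrics outside it.
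\end{proof}

Let $\cP^\sharp_{a_1}$ be the space of pairs consisting of $G\in\cP_{a_1}$ and a metric that separates near $Z$. Define $\cP^\sharp_{a_0}$ in the same way, using $V\times\{a_0\}$.

\begin{lemma}\label{lem:sharp}
The maps $\cP^\sharp_{a_1}\to\cP_{a_1}$ and $\cP^\sharp_{a_1}\to\cP^\sharp_{a_0}$ are equivalences, and $\cP^\sharp_{a_0}\to\cP_{a_0}$ is a fibration.
\end{lemma}

\begin{proof}
Take a $\bD^n$-family in $\cP_{a_1}$ with separating metrics near $\partial\bD^n$, and extend the metrics arbitrarily. They separate on $\{\phi\leq\delta\}$ for some $\delta>0$. The forward flow of
$$\Xi=-b_+\cdot\partial_{b_+}+(a_1(b)-a)\,\partial_a$$
preserves $Z$, and $\Xi\phi=-2|b_+|^2-(a_1-a)$. This vanishes on $Z$ only if $b_+=0$ and $a=a_1$, and there $\phi=\epsilon-2\epsilon\beta-|b_-|^2<0$. Cut off $\Xi$ so that it vanishes for $\phi\leq\delta/2$ and very near $\partial\bD^n$. After a long time, its flow carries $\bD^n\times Z$ into the set where the metrics separate. Transporting them back by Lemma \ref{lem:separate} proves the first claim. The same argument, with the homotopy parameter in place of this flow, proves the third.

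For the second claim, take a $\bD^n$-family in $\cP^\sharp_{a_0}$ which is extended near $\partial\bD^n$. Pull back the functions and metrics by a map $(r,b,a)\mapsto(r,b,a')$ into the region where they are known. We choose this map with $a'\leq a$, and equal to the identity near $\{a\leq a_0\}$ and near $\partial\bD^n$. Apply Lemma \ref{lem:level} far enough out that separation is preserved. It remains to correct the critical values. For this we seek a compactly supported function $\psi$, locally constant with prescribed values near the critical points, such that $G+\psi$ has positive derivative along $\nabla G$ away from them.

On a single fiber this is Milnor's rearrangement \cite[Theorem 4.1]{Milnor}. To move a critical value, add $\chi\cdot(\tau(G)-G)$. Here $\tau$ is an increasing diffeomorphism supported in its interval and a translation near the value. The cut-off $\chi$ has compact support in the preimage of the interval, is constant on gradient lines, and equals $1$ near the critical point. If $G(\pp)\geq G(\qq)$, no line joins $\pp$ and $\qq$, so they can be moved independently. If $G(\pp)<G(\qq)$, the required values are in the same order because $a'\leq a$, so a single $\tau$ moves both.

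Such functions $\psi$ extend to nearby fibers and form convex sets. So they can be chosen in families, with $\psi=0$ near $\{a\leq a_0\}$ and near $\partial\bD^n$. The corrected family has the front of $\widehat L$, and hence generates it. Finally, give $G+\psi$ the metric which agrees with the old one on $\ker d(G+\psi)$ and has the old $\nabla G$ as gradient. It has the same gradient lines, so it separates.
\end{proof}

To compute the fiber we use the following disjunction theorem.

\begin{theorem}[Hatcher--Quinn \cite{HQ}; Goodwillie--Klein {\cite[Theorem E, $r=1$]{GK}}]\label{thm:HQ}
Let $W$ be a manifold of dimension $d\geq4$, let $S$ be a closed $p$-manifold, and let $S'\subset W$ be a closed $q$-manifold. Then the map from each homotopy fiber of $\Emb(S,W\setminus S')\to\Emb(S,W)$ to the corresponding homotopy fiber of $\Map(S,W\setminus S')\to\Map(S,W)$ is $(2d-2p-q-3)$-connected.
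\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
Fix $G\in\cP_{a_0}$ and stabilize it $m$ more times. Let $\cX_m$ be the space of metrics that separate over $V\times\{a_0\}$. By Lemma \ref{lem:sharp}, the homotopy fiber over $G$ is the colimit of the $\cX_m$.

By the first part of Lemma \ref{lem:separate}, any compact family in $\cX_m$ deforms linearly to one that is standard on $\{\phi\leq\delta\}$, for small $\delta$. By the second part, the homotopy type of the subspace of such metrics is independent of small $\delta$. In $V\times\{a_0\}$, the pair $(\{\phi\geq\delta\},\{\phi=\delta\})$ is the product of $(\bD^\nu,S^{\nu-1})$ with a disk. Hence $\cX_m$ is equivalent to the space of extensions over $\bD^\nu$ of a map
$$S^{\nu-1}\longrightarrow\cY_m,$$
where $\cY_m$ is the space of separating metrics on the single fiber over $(b_c,a_0)$.

In this fiber let $W$ be a level set between $\qq$ and $\pp$. A metric determines the descending sphere $S_\pp\cong S^{i-1}$ of $\pp$ and the ascending sphere $S_\qq$ of $\qq$ in $W$. The latter has a framed normal bundle of rank $j$. The map from the contractible space of all metrics to the space of pairs of embedded spheres is a fibration. Indeed, compactly supported isotopies of $W$ can be inserted into the gradient flow just above and just below $W$ \cite[Lemma 4.7]{Milnor}. By isotopy extension, $\cY_m$ is therefore the homotopy fiber of
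$$\Emb(S_\pp,W\setminus S_\qq)\longrightarrow\Emb(S_\pp,W)$$
over the inclusion.

Now let $m$ grow. The numbers $i$, $j$ and $\dim S_\qq$ are $m+O(1)$, while $\dim W=2m+O(1)$. By Theorem \ref{thm:HQ}, replacing embeddings by maps is $(m-O(1))$-connected.

Let $(v',v'')$ denote the $2m$ added variables. The locus $\{v'=0\}\subset W$ is a submanifold of codimension $m$. Its complement is homotopy equivalent to $S^{m-1}$, as one sees by solving for $v''$. So $W$ is $(m-2)$-connected. The pair $(W,W\setminus S_\qq)$ is $(j-1)$-connected, with homotopy cofiber $\Sigma^j(S_\qq)_+$. By the Blakers--Massey theorem, the Pontryagin--Thom map
$$(W,W\setminus S_\qq)\longrightarrow(S^j,S^j\setminus0)$$
is $(2m-O(1))$-connected on the homotopy fibers of the two inclusions. Passing to maps from $S_\pp$ loses $i-1$ in connectivity. So $\cY_m$ has an $(m-O(1))$-connected map to the space of paths in $\Map(S^{i-1},S^j)$ from a given map to the constant one. Consequently $\cX_m$ has an $(m-O(1))$-connected map to the space of null homotopies of a based map
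$$o:S^\nu\longrightarrow\Map(S^{i-1},S^j).$$
For fixed $l$ and large $m$, the group $\pi_l$ of the target is $\pi_{l+i-1}(S^j)=\pi^s_{l+i-j-1}$. By \eqref{eq:degree}, the class of $o$ lies in $\pi^s_{|c|-1}$. For large $m$, the space $\cX_m$ is nonempty if and only if this class vanishes. In that case $\pi_n\cX_m\cong\pi^s_{n+|c|}$ for $n\leq m-O(1)$.

It remains to compare different values of $m$. Under the Pontryagin--Thom isomorphism, the classes above are represented by preimages of $S_\qq$. Thus $[o]$ is the class of the closed manifold of all gradient lines from $\pp$ to $\qq$ over $V\times\{a_0\}$, for a generic metric. The class of an $S^n$-family in $\cX_m$ is represented by the same manifold for a generic extension of the metrics over $\bD^{n+1}$. The stable framings come from the tangent bundle of the descending disk of $\pp$ and the normal bundle of the ascending disk of $\qq$, as in \cite{Franks}.

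Stabilization leaves these manifolds unchanged and adds the same trivial line to both bundles. So it preserves their classes up to sign. Hence $\pm o(c)=\pm[o]$ is well defined and locally constant in $G$, and $\cX_m\to\cX_{m+1}$ is bijective on $\pi_n$ for large $m$. The theorem follows on passing to the colimit.
\end{proof}

\subsection{Assembling the tower}

\begin{proof}[Proof of Theorems \ref{thm:embedded} and \ref{thm:main}]
A small Legendrian isotopy $L_\sigma$, supported over the interior of $B_0$, makes $L$ generic. First make the sheets at each double point transverse to the cotangent fiber. Then move the double point over a regular value of the projection. Finally add small local constants to the heights.

By Proposition \ref{prop:lift}, the spaces $\cG(L_\sigma,f)$ form a fibration over $[0,1]$. So do the spaces $\cN(L_\sigma,f)$, and $\Gamma$ is a map between these fibrations. We may therefore assume that $L$ is generic.

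Choose constants $0<e_0<\dots<e_N$ such that the length of $c_j$ lies in $(e_{j-1},e_j)$, and set $\cT_j=\cP_{e_j}$. By Theorem \ref{thm:undouble}, Lemma \ref{lem:aux} and Proposition \ref{prop:germ}, the marked arrows in
$$\cG\xrightarrow[\sim]{\ \sd\ }\cT_N\longrightarrow\cdots\longrightarrow\cT_0\xrightarrow[\sim]{\ \gamma\ }\Gloc[\Delta]\xleftarrow[\sim]{\ +\Delta\ }\Gloc\xrightarrow[\sim]{\quad}\cN$$
are equivalences. Since $\gamma\sd$ takes the germ and adds $\Delta$, this diagram represents $\Gamma$. Theorem \ref{thm:cross} describes its stages.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor:KO} and \ref{cor:degrees}]
If $\cN$ is nonempty, comparison with one of its points identifies it with the space of maps $(L,\Lambda_-)\to(\Omega(U/O),*)$. Since $\Omega(U/O)\simeq\bZ\times BO$, this gives Corollary \ref{cor:KO}.

Under the three hypotheses of Corollary \ref{cor:degrees}, the homotopy fibers at every stage are respectively nonempty, $(d-1)$-connected, or have finite $\pi_0$. The last case uses Serre's theorem that $\pi^s_n$ is finite for $n\neq0$. Each of these properties is preserved under composition.
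\end{proof}

\begin{example}\label{ex:sharp}
Let $M$ be a point, and let $f$ be a Morse function, linear at infinity, with distinct critical values. Suppose that $f(p)>f(q)$ are consecutive critical values, with indices $i$ and $j$. Let $L$ consist of the 1-jets of functions of $s$, one for each critical point. All are linear, except that the slopes of those belonging to $p$ and $q$ are exchanged. We arrange that these two slopes agree exactly once, transversely, and avoid the others. Then $\cN$ is contractible and $L$ has one chord, of degree $i-j$.

An extension of $f$ is a path of Morse functions in which $p$ sinks below $q$. The stable class in $\pi^s_{i-j-1}$ of the map attaching the cell of $p$ to that of $q$ is constant while $p$ is above $q$. It vanishes just before the crossing, when no gradient line joins them. Every stable class occurs for some $f$, since a complex with two cells can be thickened to a handlebody in a large Euclidean space. So whenever $\pi^s_{d-1}\neq0$, one double point of degree $d$ can prevent an extension.

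If instead $i-j=-d\leq0$, then Theorem \ref{thm:main} gives $\pi_d\cG\cong\bZ$. So the connectivity in Corollary \ref{cor:degrees}(2) cannot be improved.
\end{example}

\appendix
\section{The Case of Arbitrary Fibers}\label{sec:fibers}

Let $E$ be any manifold without boundary, and let $f:M\times E\to\bR$ generate $\Lambda_-$. Define tameness and $\cG(L,f)$ as before, with $E$ in place of $\bR^k$. If $E$ is closed, every $f$ is tame.

The critical locus of an extension now gives a map $e:L\to E$, which is prescribed on $\Lambda_-$. Let $\mathcal E$ be the space of such maps. For a chord $c$, let $\Omega_c$ be the space of paths in $E$ from $e(c^+)$ to $e(c^-)$.

\begin{theorem}
Theorems \ref{thm:embedded} and \ref{thm:main} hold for the fiber $E$, with $\cN(L,f)$ replaced by $\cN(L,f)\times\mathcal E$ and the groups $\pi^s_*$ at the chord $c$ replaced by $\pi^s_*((\Omega_c)_+)$.
\end{theorem}

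\begin{proof}
The topology of $\bR^k$ was used in only two places.

In Proposition \ref{prop:germ}, the maps $j$ now take values in $e^*TE\oplus\bR^{2m}$. In the limit, the space of embeddings and the space of pairs $(e,j)$ are both equivalent to $\mathcal E$. So $\Gloc$ is equivalent to the space of pairs $(e,q)$ with $e\in\mathcal E$. Add to $q$ a positive definite form on a fixed complement of $TE$ in a trivial bundle, and apply \eqref{eq:path}. This defines the map to $\cN\times\mathcal E$. On the stable spaces of nondegenerate forms it is again Bott's equivalence, so the rest of that proof applies.

In the proof of Theorem \ref{thm:cross}, the argument with $\{v'=0\}$ now shows that the projection $W\to E$ is $(m-O(1))$-connected. Let $\widetilde W\to W$ be the pullback of the path fibration of $E$ based at the image of $\pp$. Then $\widetilde W$ is $(m-O(1))$-connected, and the descending disk lifts $S_\pp$ to it. After applying Theorem \ref{thm:HQ} we may replace $W$ by $\widetilde W$, since pullback along a fibration does not change the homotopy fiber in question.

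The ascending disk identifies the preimage of $S_\qq$ with $S_\qq\times\Omega_c$ up to homotopy. So the Blakers--Massey argument produces $\Sigma^j(\Omega_c)_+$ in place of $S^j$, with the same estimates. The resulting classes are represented by the same framed manifolds of gradient lines, each line now being regarded as a path in $E$. They are again preserved by stabilization.
\end{proof}

\end{document}
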